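\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Extreme value laws and Poisson statistics for ergodic diffusions at every sampling rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the law of the visits to a small ball of an elliptic diffusion on $\bR^d$ sampled with time step $h$. The step may depend arbitrarily on the radius $r$, and $h=0$ (continuous observation) is included. Apart from non-explosion, the only global assumption is that an invariant probability measure exists. We identify the extremal index and the cluster law, and we find the exact range of steps in which the visits are Poissonian. For additive noise this range is $h\gg r^2$ if $d\ge3$, $h\gg r^2\log(1/r)$ if $d=2$, and $h\gg r$ if $d=1$. The proofs use perturbed Kolmogorov operators but no spectral gap.
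\end{abstract}

\noindent\textbf{MSC2020:} 60G70, 60J60, 37A50, 60F05

\tableofcontents

\section{Introduction}

When a stochastic differential equation is used to forecast rare events, the data are usually snapshots of a trajectory. The statistics of the recorded events then depend on two resolutions: the size of the region which defines the event, and the time between snapshots. This paper describes how the two interact.

Let $X_t$ solve $dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t$ on $\bR^d$, with invariant probability measure $\mu$. Fix a point $x_0$, let $B_r$ be the open ball of radius $r$ around it, and let $g_{x_0}(x)=-\log|x-x_0|$. Flandoli, Galatolo, Giulietti and Vaienti \cite{FGGV} proved that, for the stationary process,
\begin{equation}\label{eq:FGGV}
n\,\mu(B_{e^{-u_n}})\to\tau\quad\Longrightarrow\quad
\bP\Big(\max_{0\le k<n}g_{x_0}(X_{kh})\le u_n\Big)\to e^{-\tau},
\end{equation}
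and that the number of visits to the ball is asymptotically Poisson. They assume that $\sigma=I$, that $b$ is globally Lipschitz with $\langle b(x),x\rangle\le R_1-R_2|x|^2$ for some $R_2>0$, and that $h>0$ is fixed. They also show that this normalization fails in continuous time, and leave the right one open \cite[Appendix A]{FGGV}.

We remove the Lipschitz and dissipativity assumptions, allow multiplicative noise, and treat all steps $h\ge0$ at once. The answer is governed by a time scale $w(r)$. For $\sigma=I$ the picture is the following.
\begin{center}\small
\begin{tabular}{c|c|c|c|c}
 & $w(r)$ & $h\gg w(r)$ & $h\asymp w(r)$ & $0\le h\ll w(r)$\\ \hline
$d\ge3$ & $r^2$ & Poisson & Gaussian walk clusters & exponential law, rate $\asymp r^{d-2}$\\
$d=2$ & $\sim r^2\log\frac1r$ & Poisson & geometric clusters & exponential law, rate $\asymp1/\log\frac1r$\\
$d=1$ & $\asymp r$ & Poisson & renewal process & hitting time of $x_0$
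\end{tabular}
\end{center}
Under the hypotheses of \cite{FGGV} we also obtain the optimal order of the error in \eqref{eq:FGGV}.

\subsection{Literature Review}

The proof in \cite{FGGV} rests on the spectral perturbation theory of Keller and Liverani \cite{KL09,Keller12}. Marinucci and Galatolo \cite{MG} recently proved \eqref{eq:FGGV} for bounded Lipschitz drifts with $\langle b(x),x\rangle\le-c|x|$ at infinity. They keep $h$ fixed and point out that the passage to continuous time needs a separate analysis. Galatolo and Chr\'etien \cite{GC} treat dissipative random maps. All three works use a spectral gap, which may fail under our assumptions.

For a fixed Markov chain, exponential laws and compound Poisson approximations are available through regeneration \cite{Glynn,Erh}. Our abstract result, Proposition \ref{prop:abs}, combines two known ideas. One is the comparison of hitting and return times of Hirata, Saussol and Vaienti \cite{HSV}. The other is Zweim\"uller's observation \cite{Zw} that compactness in total variation can replace a mixing rate. The fixed step statement, Theorem \ref{thm:fixed}, could also be deduced from the criteria of \cite{Zw}. The new point is that we need a version in which the chain changes with $n$ and clusters may have unbounded size, together with the local analysis of the diffusion. The description of cluster sizes through return counts is as in \cite{HV}.

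In continuous time, the role of capacity for small targets is classical \cite{Aldous,WK}. Pinsky \cite{Pinsky} computed the asymptotics of the mean hitting time of a small ball, and of the principal eigenvalue, for positive recurrent diffusions. So the form of our rate at $h=0$ is not a surprise. The three regimes of the table are analogous to the sparse, Pickands and dense grids for stationary Gaussian processes \cite{Pit}. The exponential law of planar occupation times goes back to Kallianpur and Robbins; see \cite{DK}. We know of no earlier result for ergodic diffusions which is uniform in the step or which locates the boundary of the Poisson regime.

\section{Main Results}\label{sec:main}

We study
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t
\end{equation}
on $\bR^d$, $d\ge1$, under the following standing assumptions.
\begin{description}
\item[E] (Ellipticity) The drift $b$ is Borel and locally bounded. The $d\times d$ matrix $\sigma$ is continuous and everywhere invertible.
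\item[I] (Invariant measure) The solution does not explode and has an invariant probability measure $\mu$.
\end{description}
Under \textbf{E} the equation has a unique weak solution, which is a strong Markov process \cite[Chapter 10]{SV}. We write $\bP_\nu$ and $\bP_x$ for its law with initial distribution $\nu$ and $\delta_x$.

\begin{remark}
These assumptions contain those of \cite{FGGV} and \cite{MG}. They allow superlinear drifts such as $x-|x|^2x$, and discontinuous drifts. They also allow $\sigma=I$ and $b(x)=-cx/(1+|x|^2)$ with $c>d/2$, where $\mu$ has polynomial tails and mixing is slower than exponential.
\end{remark}

Put $a=\sigma\sigma^T$, $a_0=a(x_0)$ and $\sigma_0=\sigma(x_0)$. Let $\bB$ be the open unit ball at the origin, and let $|D|$ be the Lebesgue measure of a set $D$. The times of first visit are
\[
T_{r,h}=\min\{kh:k\ge0,\ X_{kh}\in B_r\}\quad(h>0),\qquad T_{r,0}=\inf\{t\ge0:X_t\in B_r\}.
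\]
The event in \eqref{eq:FGGV} is $\{T_{r,h}\ge nh\}$ with $r=e^{-u_n}$. Let $T_*=\inf\{t\ge0:X_t=x_0\}$. We call $x_0$ \emph{polar} if $\bP_\mu(T_*<\infty)=0$. The critical time scale is
\[
w(r)=r^2\quad(d\ge3),\qquad w(r)=\bE_{x_0}\int_0^\infty e^{-t}1_{B_r}(X_t)\,dt\quad(d\le2).
\]

\begin{proposition}\label{prop:scale}
If $d\ge3$, then $x_0$ is polar. If $d=1$, then $x_0$ is not polar and $w(r)\asymp r$. If $d=2$ and
\begin{equation}\label{eq:dini}
\int_0^1\sup_{x\in B_r}\|a(x)-a_0\|\,\frac{dr}r<\infty,
\end{equation}
then $x_0$ is polar and $w(r)\sim r^2\log(1/r)/\sqrt{\det a_0}$ as $r\to0$.
\end{proposition}

Without \eqref{eq:dini} a point of the plane may be non-polar (Appendix \ref{app:B}). The theorems below do not assume \eqref{eq:dini}.

\begin{definition}\label{def:V}
For $d\ge3$ let $Z_t=U+\sigma_0W_t$, where $U$ is uniform on $\bB$ and independent of $W$. Set
\[
V_s=\sum_{k\ge1}1_\bB(Z_{ks})\quad(0<s<\infty),\qquad V_0=\int_0^\infty1_\bB(Z_t)\,dt,\qquad\kappa=\frac{\operatorname{Cap}(\bB)}{|\bB|},
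\]
where $\operatorname{Cap}(\bB)$ is the mass of the equilibrium measure of $\bB$ for $\sigma_0W$. For $d\le2$ let $V_s$ be geometric on $\{0,1,\dots\}$ with mean $1/s$, let $V_0$ be standard exponential, and let $\kappa=1$. In all dimensions set $V_\infty=0$, $\theta(s)=\bP(V_s=0)$ for $s>0$, and
\[
\lambda(r,h)=\theta\Big(\frac h{w(r)}\Big)\frac{\mu(B_r)}h\quad(h>0),\qquad\lambda(r,0)=\kappa\,\frac{\mu(B_r)}{w(r)}.
\]
\end{definition}

For $d\ge3$ and $\sigma_0=I$ one has $\kappa=d(d-2)/2$. For $d\le2$ one has $\theta(s)=s/(1+s)$ and $\lambda(r,h)=\mu(B_r)/(h+w(r))$. Our first main result is an extreme value law which is uniform in the step.

\begin{theorem}\label{thm:evl}
Let $x_0$ be polar and let $\nu$ be any initial law with $\nu(\{x_0\})=0$. Then
\begin{equation}\label{eq:evl}
\lim_{r\to0}\ \sup_{h\ge0}\ \sup_{t\ge0}\ \big|\bP_\nu(T_{r,h}>t)-e^{-\lambda(r,h)t}\big|=0.
\end{equation}
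The function $\theta$ is continuous on $(0,\infty]$, satisfies $0<\theta(s)<1$ for $s<\infty$, and $\theta(s)/s\to\kappa$ as $s\to0$. In particular, if $r_n=e^{-u_n}$, $n\mu(B_{r_n})\to\tau\in(0,\infty)$ and $h_n/w(r_n)\to s\in(0,\infty]$, then
\[
\bP_\nu\Big(\max_{0\le k<n}g_{x_0}(X_{kh_n})\le u_n\Big)\to e^{-\theta(s)\tau}.
\]
\end{theorem}

At the remaining points the limit depends on the whole diffusion, through $\Phi(\alpha)=\bE_\mu e^{-\alpha T_*}$.

\begin{theorem}\label{thm:nonpolar}
Let $x_0$ be non-polar. Then $\mu(B_r)/w(r)\to\Phi(1)>0$. Let $r_n\to0$, $h_n\ge0$ and $h_n/\mu(B_{r_n})\to c\in[0,\infty]$, and work under $\bP_\mu$. If $c=\infty$, then $\mu(B_{r_n})T_{r_n,h_n}/h_n$ converges in law to a standard exponential variable. If $c<\infty$, then $T_{r_n,h_n}$ converges in law without rescaling, and
\begin{equation}\label{eq:nonpolar}
\bE_\mu e^{-\alpha T_{r_n,h_n}}\to\frac{\Phi(\alpha)}{1+c\alpha\Phi(\alpha)}\qquad(\alpha>0).
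\end{equation}
\end{theorem}

The two theorems give the exact range of validity of \eqref{eq:FGGV}.

\begin{corollary}\label{cor:iff}
Let $x_0$ be any point, $r_n\to0$ and $h_n>0$. Under $\bP_\mu$, the variable $\mu(B_{r_n})T_{r_n,h_n}/h_n$ converges in law to a standard exponential variable if and only if $h_n/w(r_n)\to\infty$.
\end{corollary}

\begin{remark}
In the setting of \cite{FGGV}, $\mu$ has a continuous positive density $f$. Let $M_t=\sup_{u\le t}g_{x_0}(X_u)$. The case $h=0$ of \eqref{eq:evl} gives, as $t\to\infty$,
\begin{align*}
\bP_\mu\Big((d-2)M_t-\log\big(\tfrac{d(d-2)}2|\bB|f(x_0)\,t\big)\le y\Big)&\to\exp(-e^{-y})&&(d\ge3,\ y\in\bR),\\
\bP_\mu(M_t\le yt)&\to\exp(-\pi f(x_0)/y)&&(d=2,\ y>0).
\end{align*}
This is the rescaling asked for in \cite[Appendix A]{FGGV}. In the plane, the Gumbel law of the sampled process becomes a Fr\'echet law.
\end{remark}

The second main result describes all the visits. For $h>0$ put
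\[
S_{D,h}(t)=\sum_{0\le k<t/\mu(D)}1_D(X_{kh}),\qquad O_{r,h}(t)=h\sum_{0\le kh<t}1_{B_r}(X_{kh}),
\]
and let $O_{r,0}(t)=\int_0^t1_{B_r}(X_u)\,du$. Convergence of processes means convergence of finite dimensional distributions.

\begin{theorem}\label{thm:poisson}
Let $r_n\to0$, $h_n\ge0$ and $h_n/w(r_n)\to s\in[0,\infty]$. Let the initial law be $\mu$ or, if $x_0$ is polar, any law without an atom at $x_0$.
\begin{enumerate}
\item Suppose that $s=\infty$, or that $x_0$ is polar and $s>0$. Then $S_{B_{r_n},h_n}$ converges to the compound Poisson process $S$ with
\[
\bE z^{S(t)}=\exp\big(-t(1-z)\bE z^{V_s}\big),\qquad0<z\le1.
\]
Clusters arrive at rate $\theta(s)$ and have size $j\ge1$ with probability $[\bP(V_s=j-1)-\bP(V_s=j)]/\theta(s)$. For $s=\infty$, $S$ is the standard Poisson process.
\item If $x_0$ is polar and $s=0$, then $w(r_n)^{-1}O_{r_n,h_n}\big(t\,w(r_n)/\mu(B_{r_n})\big)$ converges to the compound Poisson process with Laplace exponent $\xi\,\bE e^{-\xi V_0}$. Its jump rate is $\kappa$.
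\item Let $x_0$ be non-polar and $s<\infty$, and put $c=s/\Phi(1)$. If $c>0$, the times of visit converge to a renewal process whose delay is given by \eqref{eq:nonpolar} and whose gaps have Laplace transform $1/(1+c\alpha\Phi(\alpha))$. If $c=0$ and $\zeta$ is an independent exponential time of rate $\alpha$, then $O_{r_n,h_n}(\zeta)/\mu(B_{r_n})$ converges in law. The limit is $0$ with probability $1-\Phi(\alpha)$ and is otherwise exponential with rate $\alpha\Phi(\alpha)$.
\end{enumerate}
\end{theorem}

For a fixed step the shape of the target plays no role, and one can estimate the error.

\begin{theorem}\label{thm:fixed}
Let $K\subset\bR^d$ be compact.
\begin{enumerate}
\item Fix $h>0$. Let $D_n\subset K$ be Borel sets with $0<\mu(D_n)\to0$, and let $\nu(D_n)\to0$. Under $\bP_\nu$, $S_{D_n,h}$ converges to the standard Poisson process.
\item Assume that the transition kernels satisfy
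\begin{equation}\label{eq:Q}
P_t(x,dy)\le C_0t^{-d/2}dy\quad(x\in\bR^d,\ 0<t\le1),\qquad\int_0^\infty\sup_{x\in K}\|P_t(x,\cdot)-\mu\|\,dt<\infty,
\end{equation}
where $\|\cdot\|$ is the total variation norm. Put $\varrho_1(h)=h^{-1}$, $\varrho_2(h)=h^{-1}\log(e/h)$, and $\varrho_d(h)=h^{-d/2}$ for $d\ge3$. There is $C$ such that for all $h>0$, $n\ge1$ and Borel $D\subset K$, with $p=\mu(D)$ and $\Delta=C|D|\varrho_d(h\wedge1)$,
\[
\big|\bP_\mu(X_{kh}\notin D\text{ for }0\le k<n)-(1-p)^n\big|\le\Delta.
\]
Moreover, the probability of any event determined by $(1_D(X_{kh}))_{0\le k<n}$ differs by at most $2np\Delta$ from its value for independent Bernoulli$(p)$ variables.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{eq:Q} holds in the settings of \cite{FGGV} and \cite{MG}. The density bound is \cite[Theorem 1.2]{MPZ}. Exponential convergence follows from Harris' theorem \cite{HM}, with the Lyapunov functions used in those papers. In these settings and for fixed $h$, the distribution function of $\mu(B_r)T_{r,h}/h$ is therefore within $O(\mu(B_r))$ of the exponential one. This order is optimal, since there is an atom of mass $\mu(B_r)$ at zero. For varying $h$ and $D=B_r$, the bound $\Delta$ tends to zero exactly in the range of Corollary \ref{cor:iff}. We do not obtain rates outside that range.
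\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:fixed}(1) uses only that $x\mapsto P_t(x,\cdot)$ is continuous in total variation, that $P_t(x,\cdot)\ll\mu$, and that $\|P_t(x,\cdot)-\mu\|\to0$. It therefore applies to degenerate and infinite dimensional equations with these properties. Ellipticity is used when $h\to0$.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:reg} contains the estimates on the diffusion near $x_0$. In Section \ref{sec:rare} we prove an abstract limit theorem, check its assumptions, and deduce Theorems \ref{thm:evl} and \ref{thm:nonpolar} and Corollary \ref{cor:iff}. Section \ref{sec:poisson} proves Theorems \ref{thm:poisson} and \ref{thm:fixed}. Appendix \ref{app:A} proves Proposition \ref{prop:scale}, and Appendix \ref{app:B} gives a non-polar point in the plane.

\section{Transition operators and regularization lemmas}\label{sec:reg}

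\subsection{The Kolmogorov operator}

We write $P_t\phi(x)=\bE_x\phi(X_t)$, and $\nu P_t$ for the law at time $t$ under $\bP_\nu$. We put $\nu(\phi)=\int\phi\,d\nu$ and $\mu_D=\mu(\,\cdot\mid D)$. The generator is $\cA=\frac12\operatorname{tr}(a\nabla^2)+b\cdot\nabla$, and $\cA_0=\frac12\operatorname{tr}(a_0\nabla^2)$. We rely on the following classical facts.

\begin{theorem}\label{thm:classical}
Under \textbf{E} and \textbf{I}:
\begin{enumerate}
\item The measure $\mu$ is absolutely continuous and charges every nonempty open set. For all $x$ and $t>0$ we have $P_t(x,\cdot)\ll\mu$, and $\|P_t(x,\cdot)-\mu\|\to0$ as $t\to\infty$.
\item For every compact $K$ there are $C,\beta>0$ such that for $x,y\in K$, $0<t\le1$ and $u\ge0$,
\[
\|P_t(x,\cdot)-P_{t+u}(y,\cdot)\|\le C\Big(\frac{|x-y|^2+u}t\Big)^\beta.
\]
\item If $r_n\to0$ and $y_n\to y$, then under $\bP_{x_0+r_ny_n}$ the process $(X_{r_n^2t}-x_0)/r_n$ converges in law in $C([0,\infty),\bR^d)$ to $y+\sigma_0W_t$.
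\end{enumerate}
\end{theorem}

Item 2 is the interior H\"older estimate of Krylov and Safonov \cite{KS}, applied to the bounded caloric function $P_t\phi(x)$; see \cite{Yas} for its probabilistic form. It gives the strong Feller property. With the support theorem \cite[Section I.8]{Bass} and the existence of densities \cite[Chapter 9]{SV}, item 1 follows from the theorems of Khasminskii and Doob \cite{DZ,KuS}. Item 3 follows from \cite[Theorem 11.1.4]{SV}, because the rescaled coefficients converge locally uniformly to $a_0$ and $0$.

By continuity of the paths, $T_{r,0}\uparrow T_*$ as $r\downarrow0$. For fixed $r$ we have, almost surely,
\begin{equation}\label{eq:h0}
T_{r,h}\to T_{r,0},\qquad O_{r,h}(t)\to O_{r,0}(t)\qquad(h\to0).
\end{equation}
Indeed $B_r$ is open, and the path spends zero time on $\partial B_r$. This will reduce the case $h=0$ to the case $h>0$.

\begin{lemma}\label{lem:ui}
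\begin{enumerate}
\item For $K$ compact and $t_0>0$, $\displaystyle\lim_{M\to\infty}\sup_{t\ge t_0}\sup_{x\in K}\|(P_t(x,\cdot)-M\mu)^+\|=0$.
\item If $r_n\to0$ and $t_n/r_n^2\to\infty$, then $\sup_{x\in B_{r_n}}P_{t_n}(x,B_{r_n})\to0$.
\item Let $x_0$ be polar and $0<t_1<t_2$. As $r\to0$ we have $\bP_\nu(T_{r,0}\le t_2)\to0$ whenever $\nu(\{x_0\})=0$, and
\[
\sup_{x\in B_r}\bP_x(X_t\in B_r\text{ for some }t\in[t_1,t_2])\to0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The norm is nonincreasing in $t$, since $\mu$ is invariant. For $t=t_0\wedge1$ it is continuous in $x$ and decreases to $0$ as $M\to\infty$, by items 1 and 2 of Theorem \ref{thm:classical}. Dini's theorem applies.

(2) Along a subsequence, either $t_n$ is bounded below or $t_n\to0$. In the first case use (1). In the second case $(X_{t_n}-x_0)/\sqrt{t_n}$ converges in law to $\sigma_0W_1$ for any starting points in $B_{r_n}$, and this limit has no atom at $0$.

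(3) Since $P_t(x,\cdot)\ll\mu$ for every $t>0$, the path avoids $x_0$ at all positive times, $\bP_x$-almost surely for every $x$. This gives the first claim. The second follows from the first with $\nu=\mu$, the Markov property at time $t_1$, and (1).
\end{proof}

\subsection{Measures of small balls}

Under \textbf{E} the density of $\mu$ need not be continuous. The next lemma is a substitute. For $\alpha>0$ put
\[
G_\alpha(r)=\int_0^\infty e^{-\alpha t}P_t(x_0,B_r)\,dt,\qquad\gamma=\int_0^\infty e^{-t}P_t(x_0,\cdot)\,dt.
\]
For $d\le2$ we have $w(r)=G_1(r)=\gamma(B_r)$. By Theorem \ref{thm:classical}(3), Fatou's lemma and recurrence,
\begin{equation}\label{eq:rec}
\liminf_{r\to0}\frac{G_\alpha(r)}{r^2}\ge\int_0^\infty\bP(\sigma_0W_t\in\bB)\,dt=\infty\qquad(d\le2).
\end{equation}

\begin{lemma}\label{lem:flat}
Let $\pi=\mu$, or let $d\le2$ and $\pi=\gamma$. As $r\to0$, the measures $\pi_r(D)=\pi(x_0+rD)/\pi(B_r)$ converge vaguely to Lebesgue measure divided by $|\bB|$.
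\end{lemma}

\begin{proof}
In both cases $\pi P_t\le e^t\pi$. By Theorem \ref{thm:classical}(3), for each $L$ there is $c_L>0$ such that $P_{r^2}(x,B_r)\ge c_L$ for all $x\in B_{Lr}$ and small $r$. Hence $c_L\pi(B_{Lr})\le e^{r^2}\pi(B_r)$, and the family $\pi_r$ is vaguely relatively compact as $r\to0$.

For $\phi\in C_c^\infty$ put $\phi_r(x)=\phi((x-x_0)/r)$. It\^o's formula gives
\begin{equation}\label{eq:dynkin}
\mu(\cA\phi_r)=0,\qquad\gamma(\phi_r-\cA\phi_r)=\phi(0).
\end{equation}
Multiply by $r^2/\pi(B_r)$, and note that $r^2(\cA\phi_r)(x_0+ry)\to\cA_0\phi(y)$ uniformly. Using \eqref{eq:rec} when $\pi=\gamma$, we find that every vague limit $\pi_0$ satisfies $\pi_0(\cA_0\phi)=0$. By Weyl's lemma and Liouville's theorem, $\pi_0$ is a multiple of Lebesgue measure. In particular it does not charge $\partial\bB$, so $\pi_0(\bB)=1$.
\end{proof}

\subsection{Short returns in dimension $d\ge3$}

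\begin{lemma}\label{lem:trans}
Let $d\ge3$. Then $x_0$ is polar, $\mu(B_r)=o(r^2)$, and
\[
\lim_{L\to\infty}\limsup_{r\to0}\sup_{x\in B_r}\bP_x\big(X_t\in B_r\text{ for some }t\in[Lr^2,1]\big)=0.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:flat}, $\mu(B_{r/2})/\mu(B_r)\to2^{-d}<1/4$, so $\mu(B_r)=o(r^2)$.

Put $z=\sigma_0^{-1}(x-x_0)$. Then $\cA_0|z|^{-1/2}=-\frac{2d-5}8|z|^{-5/2}$, while $(\cA-\cA_0)|z|^{-1/2}=o(|z|^{-5/2})$ as $z\to0$. Choose $v>0$ smooth on $\bR^d\setminus\{x_0\}$, equal to $|z|^{-1/2}$ near $x_0$ and constant outside a compact set. Then $\cA v\le Cv$. So $e^{-Ct}v(X_t)$, stopped on reaching $\overline{B_r}$, is a supermartingale. Hence for small $r$ and all $x\ne x_0$,
\[
\bP_x(T_{r,0}\le1)\le C'r^{1/2}\big(1+|x-x_0|^{-1/2}\big).
\]
This gives $\bP_\mu(T_*\le1)=0$, and polarity follows by stationarity. By the Markov property at time $Lr^2$, the probability in the statement is at most
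\[
\bP_x\big(|X_{Lr^2}-x_0|\le L^{1/4}r\big)+C'(r^{1/2}+L^{-1/8}).
\]
By Theorem \ref{thm:classical}(3), the upper limit of the first term, uniformly in $x\in B_r$, is at most $\sup_y\bP(|y+\sigma_0W_L|\le L^{1/4})=O(L^{-d/4})$.
\end{proof}

\subsection{The Green function in dimension $d\le2$}

Fix $\alpha>0$. For $h>0$ the Green function of the sampled process is
\[
\cG(x)=h\sum_{k\ge0}e^{-\alpha kh}P_{kh}(x,B_r).
\]
It is bounded, and the strong Markov property gives
\begin{equation}\label{eq:first}
\cG(x)=\bE_x\big[e^{-\alpha T_{r,h}}\cG(X_{T_{r,h}})\big].
\end{equation}
The following lemma is the key to low dimensions. It requires no heat kernel asymptotics.

\begin{lemma}\label{lem:green}
If $d\le2$, then $\displaystyle\lim_{r\to0}\ \sup_{h>0}\ \sup_{x\in B_r}\Big|\frac{\cG(x)}{h+G_\alpha(r)}-1\Big|=0$.
\end{lemma}

\begin{proof}
Consider sequences $r=r_n\to0$ and $h=h_n$, and pass to subsequences freely. If $h$ is bounded below, Lemma \ref{lem:ui}(1) gives $\cG=h(1+o(1))$ on $B_r$. Since $G_\alpha(r)\to0$, we are done.

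Now let $h\to0$. Put $q=\max(h,r^2)$, fix a large integer $L$, and let $t=h\lceil Lq/h\rceil$, so that $Lq\le t\le(L+1)q$. For $x\in B_r$,
\begin{align*}
\cG(x)&=h+h\sum_{0<kh<t}e^{-\alpha kh}P_{kh}(x,B_r)+e^{-\alpha t}P_t\cG(x),\\
G_\alpha(r)&=\int_0^te^{-\alpha u}P_u(x_0,B_r)\,du+\frac1h\int_0^he^{-\alpha(t+u)}P_{t+u}\cG(x_0)\,du.
\end{align*}
The second identity follows by writing each time larger than $t$ as $t+u+kh$ with $0\le u<h$.

The sum and the integral over $(0,t)$ are both $o(h+G_\alpha(r))$, uniformly in $x$. Indeed, if $h/r^2$ is bounded, they are at most $t=O(r^2)$, and \eqref{eq:rec} applies. If $h/r^2\to\infty$, then $t=Lh$, and they are $o(h)$ by Lemma \ref{lem:ui}(2) and dominated convergence.

By \eqref{eq:first}, $M:=\sup_{\bR^d}\cG=\sup_{B_r}\cG$. By Theorem \ref{thm:classical}(2), the last terms of the two identities differ by at most $M(C(2/L)^\beta+\alpha h)$. Thus
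\[
\sup_{x\in B_r}|\cG(x)-h-G_\alpha(r)|\le o(h+G_\alpha(r))+M\big(C(2/L)^\beta+\alpha h\big).
\]
For $L$ large this first shows that $M\le3(h+G_\alpha(r))$ eventually. The lemma follows on letting $L\to\infty$.
\end{proof}

Integrate \eqref{eq:first} against $\mu$. Since $\mu(\cG)=h\mu(B_r)/(1-e^{-\alpha h})$, the lemma gives, uniformly in $h>0$,
\begin{equation}\label{eq:lap}
\bE_\mu e^{-\alpha T_{r,h}}=(1+o(1))\,\frac h{1-e^{-\alpha h}}\cdot\frac{\mu(B_r)}{h+G_\alpha(r)}\qquad(r\to0).
\end{equation}
Letting first $h\to0$ and then $r\to0$, we obtain
\begin{equation}\label{eq:Phi}
\frac{\mu(B_r)}{G_\alpha(r)}\to\alpha\Phi(\alpha)\qquad(d\le2).
\end{equation}
So for $d\le2$ the point $x_0$ is polar if and only if $\mu(B_r)=o(w(r))$.

\begin{lemma}\label{lem:geom}
Let $d\le2$, $r_n\to0$, $h_n>0$ and $\delta_n:=h_n/(h_n+G_\alpha(r_n))\to\delta$. Let $\zeta$ be an independent exponential time of rate $\alpha$, and let $\Gamma_n$ be the number of $k\ge0$ with $kh_n<\zeta$ and $X_{kh_n}\in B_{r_n}$. Under $\bP_{x_n}$, for any $x_n\in B_{r_n}$, the following holds. If $\delta>0$, then $\bP(\Gamma_n=j)\to\delta(1-\delta)^{j-1}$ for $j\ge1$. If $\delta=0$, then $\delta_n\Gamma_n$ converges in law to a standard exponential variable.
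\end{lemma}

\begin{proof}
Fix $0<\xi<\log2$. Put $v(x)=\bE_xe^{-\xi\delta_n\Gamma_n}$ and $c_n=(e^{\xi\delta_n}-1)/\delta_n$, so that $c_n\le e^\xi-1<1$. Write $1-e^{-\xi\delta_n\Gamma_n}$ as a telescoping sum over the visits. The Markov property and the lack of memory of $\zeta$ give
\[
1-v=c_n\mathcal Kv,\qquad\mathcal Kv:=\delta_n\sum_{k\ge0}e^{-\alpha kh_n}P_{kh_n}(1_{B_{r_n}}v).
\]
The operator $\mathcal K$ is positive, and $\mathcal K1\to1$ uniformly on $B_{r_n}$ by Lemma \ref{lem:green}. Hence $e_n=\sup_{B_{r_n}}|v-(1+c_n)^{-1}|$ satisfies $e_n\le(e^\xi-1)e_n+o(1)$, and so $e_n\to0$.

The limit of $(1+c_n)^{-1}$ is $\delta/(e^{\xi\delta}-1+\delta)$ if $\delta>0$, and $1/(1+\xi)$ if $\delta=0$. These are the Laplace transforms of the stated limits of $\delta_n\Gamma_n$. Convergence on an interval of values of $\xi$ suffices, by analyticity.
\end{proof}

\section{Rare Events Via Perturbed Kolmogorov Operators}\label{sec:rare}

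\subsection{An abstract limit theorem}

Let $D_n$ be Borel subsets of a fixed compact set, with $p_n=\mu(D_n)>0$. Let $h_n>0$, and let $\eps_n\in(0,1]$ be weights with $\eps_n\to\eps$. Put
\[
Y_k=1_{D_n}(X_{kh_n}),\qquad m_n=\lceil1/h_n\rceil,\qquad N_n=\frac1{\eps_np_n},
\]
\[
R_n=\eps_n\sum_{0<k<m_n}Y_k,\qquad A_n(t)=\eps_n\sum_{0\le k<tN_n}Y_k.
\]
So $R_n$ is the weighted number of visits at times in $(0,1)$. Our hypotheses are:
\begin{itemize}
\item[R1] $m_n/N_n\to0$.
\item[R2] Under $\bP_{\mu_{D_n}}$, $R_n$ converges in law to a finite variable $R$.
\item[R3] $\lim_{\xi\to\infty}\limsup_n\sup_{x\in D_n}\bE_xe^{-\xi(\eps_n+R_n)}=0$. This is automatic if $\eps>0$.
\end{itemize}
An initial law $\nu$ is \emph{admissible} if $\nu=\mu$, or if $\bP_\nu(Y_k=1\text{ for some }k<m_n)\to0$. Set
\[
\psi(\xi)=\frac{1-e^{-\eps\xi}}\eps\,\bE e^{-\xi R},
\]
where the fraction means $\xi$ if $\eps=0$.

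\begin{proposition}\label{prop:abs}
Assume R1 and R2, and let $\nu$ be admissible. Under $\bP_\nu$, $A_n$ converges to the subordinator with Laplace exponent $\psi$. If R3 also holds, then $\bP_\nu(A_n(t)=0)\to e^{-t\psi(\infty)}$ for every $t>0$.
\end{proposition}

\begin{proof}
We mostly drop the index $n$. Let $\phi\ge0$ be a step function with bounded support in $[0,\infty)$. Put $\phi_j=\phi(j/N)$ and
\[
u_j(x)=\bE_x\exp\Big(-\eps_n\sum_{k\ge0}\phi_{j+k}Y_k\Big),\qquad F_j=\mu(u_j).
\]
We shall prove that
\begin{equation}\label{eq:goal}
\nu(u_0)\to\exp\Big(-\int_0^\infty\psi(\phi(t))\,dt\Big).
\end{equation}
Since $0\le\psi(\xi)\le\xi$, this implies the first assertion. The functions $u_j$ are iterates of perturbed Kolmogorov operators: $u_j=e^{-\eps_n\phi_j1_D}P_hu_{j+1}$. From $1-e^{-y}\le y$ and stationarity we get, for all $i,j\ge0$,
\begin{equation}\label{eq:shift}
P_{ih}u_{j+i}\ge u_j,\qquad\mu(P_{ih}u_{j+i}-u_j)=F_{j+i}-F_j\le\|\phi\|_\infty\,i/N.
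\end{equation}

\textbf{Step 1: loss of memory.} Fix a compact set $K$. We claim that
\begin{equation}\label{eq:forget}
\pi(u_j)=\pi(1)F_j+o(1),
\end{equation}
uniformly over $j$ and over all positive measures $\pi\le\nu'P_{mh}$, where $\nu'$ is a probability measure on $K$. Since $mh\ge1$, Lemma \ref{lem:ui}(1) reduces the claim to measures $\pi\le M\mu$ with $M$ fixed.

Let $\eta(t)=\int\|P_t(x,\cdot)-\mu\|\,\mu(dx)$, which decreases to $0$. Take $i=Lm$ with $L$ a fixed integer, so that $ih\ge L$. By \eqref{eq:shift},
\begin{align*}
|\pi(u_j)-\pi(1)F_j|&\le\pi(P_{ih}u_{j+i}-u_j)+|\pi P_{ih}(u_{j+i})-\pi(1)F_{j+i}|+\pi(1)(F_{j+i}-F_j)\\
&\le2M\|\phi\|_\infty Lm/N+M\eta(L).
\end{align*}
Let $n\to\infty$, using R1, and then $L\to\infty$.

\textbf{Step 2: a difference equation.} By invariance of $\mu$,
\[
F_{j+1}-F_j=\mu(P_hu_{j+1}-u_j)=\frac1N\cdot\frac{1-e^{-\eps_n\phi_j}}{\eps_n}\,\mu_D(P_hu_{j+1}).
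\]
Call $j$ good if $\phi$ is constant on $[j/N,(j+m)/N]$. For good $j$,
\[
\mu_D(P_hu_{j+1})=\bE_{\mu_D}\big[e^{-\phi_jR_n}u_{j+m}(X_{mh})\big]=\pi(u_{j+m}),
\]
where $\pi\le\mu_DP_{mh}$ is a measure of mass $\bE_{\mu_D}e^{-\phi_jR_n}$. The function $\phi$ takes finitely many values. So R2, \eqref{eq:forget} and \eqref{eq:shift} give, uniformly over good $j$,
\[
F_j=e^{-\psi(\phi_j)/N}F_{j+1}+o(1/N).
\]
There are $O(m)$ other indices, and for them the same relation holds with error $O(1/N)$. Also $F_j=1$ once $j/N$ is beyond the support of $\phi$. Iterating over $O(N)$ indices yields
\[
F_0=\exp\Big(-\frac1N\sum_j\psi(\phi_j)\Big)+o(1)+O(m/N).
\]
This is \eqref{eq:goal} for $\nu=\mu$. For another admissible $\nu$ we have $\nu(u_0)=\nu P_{mh}(u_m)+o(1)$. This equals $F_0+o(1)$ by \eqref{eq:forget} and \eqref{eq:shift}, after restricting $\nu$ to a compact set of almost full measure.

\textbf{Step 3: no visit.} Let $t'>t$. For large $n$, R1 and the strong Markov property at the first visit give
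\[
\bE_\nu e^{-\xi A_n(t')}-\sup_{x\in D}\bE_xe^{-\xi(\eps_n+R_n)}\le\bP_\nu(A_n(t)=0)\le\bE_\nu e^{-\xi A_n(t)}.
\]
Let $n\to\infty$, then $\xi\to\infty$, then $t'\downarrow t$.
\end{proof}

\subsection{Verifying the assumptions for balls}

Let $r_n\to0$, $h_n>0$ and $s_n=h_n/w(r_n)\to s\in[0,\infty]$. Take $D_n=B_{r_n}$. Choose $\eps_n=1$ if $s>0$, and $\eps_n=s_n$ (for large $n$) if $s=0$.

\begin{proposition}\label{prop:verify}
Suppose that $x_0$ is polar or that $s=\infty$. Then R1--R3 hold with $R=V_s$. We have $\psi(\infty)=\theta(s)$ if $s>0$, and $\psi(\infty)=\kappa$ if $s=0$. If $x_0$ is polar, every law without an atom at $x_0$ is admissible.
\end{proposition}

\begin{proof}
The last claim is Lemma \ref{lem:ui}(3), since $kh_n<1$ for $k<m_n$.

\textbf{Assumption R1.} We have
\[
\frac{m_n}{N_n}\le p_n+\frac{\eps_n}{s_n}\cdot\frac{p_n}{w(r_n)}.
\]
By Lemma \ref{lem:trans} and \eqref{eq:Phi}, the ratio $p_n/w(r_n)$ is bounded, and it tends to $0$ if $x_0$ is polar. The factor $\eps_n/s_n$ is bounded, and it tends to $0$ if $s=\infty$.

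\textbf{Assumptions R2 and R3 for $d\ge3$.} Start at $x_0+r_ny_n\in B_{r_n}$ with $y_n\to y$, and put $Z^n_t=(X_{r_n^2t}-x_0)/r_n$. Then
\[
R_n=\eps_n\sum_{0<ks_n<r_n^{-2}}1_\bB(Z^n_{ks_n}).
\]
By Lemma \ref{lem:trans}, restricting the sum to $ks_n\le L$ changes it with a probability which vanishes as $n\to\infty$ and then $L\to\infty$. If $s=\infty$, the restricted sum is eventually empty.

Otherwise, by Theorem \ref{thm:classical}(3) and Skorokhod's representation, we may assume that $Z^n\to Z^y:=y+\sigma_0W$ locally uniformly. If $0<s<\infty$ and $L\notin s\mathbb N$, the restricted sum converges to $\sum_{0<ks\le L}1_\bB(Z^y_{ks})$, because $Z^y_{ks}\notin\partial\bB$ almost surely. If $s=0$, it converges to $\int_0^L1_\bB(Z^y_t)\,dt$ by dominated convergence, because $Z^y$ spends zero time on $\partial\bB$.

So $R_n$ converges in law to $V_s^y$, the variable of Definition \ref{def:V} with $U=y$. By Lemma \ref{lem:flat}, the rescaled measures $\mu_{D_n}$ converge weakly to the uniform law on $\bB$. Since the sequence $y_n\to y$ was arbitrary, R2 follows.

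For $s=0$ we also get
\[
\limsup_n\sup_{x\in D_n}\bE_xe^{-\xi R_n}\le\sup_{|y|\le1}\bE e^{-\xi V_0^y}.
\]
The last expectation is continuous in $y$. It decreases to $0$ as $\xi\to\infty$, because $Z^y$ enters the open ball immediately when $|y|\le1$. Dini's theorem gives R3.

\textbf{Assumptions R2 and R3 for $d\le2$.} Take $\alpha=1$ and start at any $x_n\in B_{r_n}$. If $s=\infty$, Lemma \ref{lem:green} gives $\bE R_n\le e\,(\cG(x_n)-h_n)/h_n\to0$.

If $s<\infty$, then $x_0$ is polar. We have $R_n=\eps_n(\Gamma_n-1)$, with $\Gamma_n$ as in Lemma \ref{lem:geom}, unless the path visits $B_{r_n}$ between the times $\zeta$ and $1$. By Lemma \ref{lem:ui}(3) this has vanishing probability. Lemma \ref{lem:geom}, with $\delta_n=s_n/(1+s_n)$, now shows that $R_n$ converges in law to $V_s$. As $x_n$ is arbitrary, R2 and R3 follow.

\textbf{The value of $\psi(\infty)$.} For $s>0$ we have $\psi(\xi)=(1-e^{-\xi})\bE e^{-\xi V_s}\to\theta(s)$. For $s=0$ and $d\le2$ we have $\psi(\xi)=\xi/(1+\xi)\to1$.

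For $s=0$ and $d\ge3$ we recall the argument of Kac and Luttinger \cite{KaL}. Let $Q(y,z)=c_0|\sigma_0^{-1}(y-z)|^{2-d}$ be the Green kernel of $\sigma_0W$, and let $e_\xi(dz)=\xi1_\bB(z)\,\bE e^{-\xi V_0^z}\,dz$. The mass of $e_\xi$ is $|\bB|\psi(\xi)$. By the Markov property,
\[
\int Q(y,z)\,e_\xi(dz)=1-\bE e^{-\xi V_0^y}.
\]
As $\xi\to\infty$ the right side increases to the probability that $Z^y$ hits $\bB$, which is the potential of the equilibrium measure. Since $Q(y,z)/Q(y,0)\to1$ as $|y|\to\infty$, uniformly in $|z|\le1$, the mass of $e_\xi$ tends to $\operatorname{Cap}(\bB)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:evl}}

For $d\ge3$ and $0<s<\infty$ we have $\theta(s)<1$, because $Z_s\in\bB$ with positive probability. We have $\theta(s)>0$, because with positive probability $Z_s$ is far from $\bB$ and $Z$ never comes back. For $d\le2$ the function $\theta$ is explicit.

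Let $r_n\to0$, $h_n>0$ and $s_n\to s$, and write $T_n=T_{r_n,h_n}$. We have $\{A_n(t)=0\}=\{T_n\ge tN_nh_n\}$. So Propositions \ref{prop:abs} and \ref{prop:verify} show that, under $\bP_\nu$,
\begin{equation}\label{eq:seq}
\theta(s)\frac{p_n}{h_n}\,T_n\quad(\text{if }s>0),\qquad\kappa\frac{p_n}{w(r_n)}\,T_n\quad(\text{if }s=0)
\end{equation}
converges in law to a standard exponential variable.

The properties of $\theta$ follow by a diagonal argument. Let $s_n\in(0,\infty)$ tend to $s\in[0,\infty]$. Apply \eqref{eq:seq} with the ratio $h/w(r)$ frozen at $s_n$. This lets us choose $r_n\le1/n$ such that, with $h_n=s_nw(r_n)$, the distribution function of $\theta(s_n)p_nT_n/h_n$ is uniformly within $1/n$ of the exponential one. Now compare with \eqref{eq:seq} for the sequence $(r_n,h_n)$ itself. We get $\theta(s_n)\to\theta(s)$ if $s>0$, and $\theta(s_n)/s_n\to\kappa$ if $s=0$.

Consequently $\lambda(r_n,h_n)T_n$ converges in law to a standard exponential variable whenever $s_n$ converges in $[0,\infty]$. The limit law is continuous, so the distribution functions converge uniformly. Every sequence has a subsequence along which $s_n$ converges, and this proves \eqref{eq:evl} with the supremum taken over $h>0$. The case $h=0$ follows from \eqref{eq:h0}, since $\lambda(r,h)\to\lambda(r,0)$ as $h\to0$. \qed

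\subsection{Proof of Theorem \ref{thm:nonpolar} and Corollary \ref{cor:iff}}

Let $x_0$ be non-polar. Then $d\le2$ by Lemma \ref{lem:trans}, and \eqref{eq:Phi} gives $\mu(B_r)/w(r)\to\Phi(1)>0$. If $c=\infty$, then $s=\infty$, and Propositions \ref{prop:abs} and \ref{prop:verify} give the exponential law.

If $c<\infty$, then $h_n\to0$, and \eqref{eq:nonpolar} follows from \eqref{eq:lap} and \eqref{eq:Phi}. For terms with $h_n=0$, use $T_{r,0}\uparrow T_*$. It remains to see that the limit is a probability law, that is, that $\Phi(0+)=1$. The event that $X$ visits $x_0$ at arbitrarily large times is shift invariant. It has positive probability by Poincar\'e recurrence, and hence probability one by ergodicity. This proves Theorem \ref{thm:nonpolar}.

The ``if'' part of the corollary is contained in the two theorems. For the converse, suppose that $h_n/w(r_n)\to s<\infty$ along a subsequence. If $x_0$ is polar, Theorem \ref{thm:evl} shows that $p_nT_n/h_n$ is asymptotically exponential with rate $\theta(s)<1$, or tends to infinity if $s=0$. If $x_0$ is not polar, put $c=s/\Phi(1)$. For $c=0$, $T_n$ converges in law to $T_*>0$, so again $p_nT_n/h_n$ tends to infinity. For $c>0$, the limiting Laplace transform of $p_nT_n/h_n$ is $(\Phi(\alpha/c)^{-1}+\alpha)^{-1}$, which is smaller than $(1+\alpha)^{-1}$. \qed

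\section{Poisson statistics}\label{sec:poisson}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
By \eqref{eq:h0}, we may replace every $h_n=0$ by a sufficiently small positive step.

In case 1 we have $\eps_n=1$ and $A_n=S_{B_{r_n},h_n}$. Propositions \ref{prop:abs} and \ref{prop:verify} give convergence to the subordinator whose exponent is, with $z=e^{-\xi}$,
\[
(1-z)\bE z^{V_s}=\sum_{j\ge1}(1-z^j)\big[\bP(V_s=j-1)-\bP(V_s=j)\big].
\]
In case 2 we have $A_n(t)=w(r_n)^{-1}O_{r_n,h_n}(t\,w(r_n)/p_n)$, and the same propositions apply. The limit is compound Poisson because $\psi(\infty)=\kappa$ is finite.

In case 3, let $T^+$ be the first positive sampling time in $B_{r_n}$. For $x\in B_{r_n}$ we have $\cG(x)=h_n+\bE_x[e^{-\alpha T^+}\cG(X_{T^+})]$. By Lemma \ref{lem:green} and \eqref{eq:Phi}, uniformly in such $x$,
\[
\bE_xe^{-\alpha T^+}=\frac{G_\alpha(r_n)}{h_n+G_\alpha(r_n)}+o(1)\to\frac1{1+c\alpha\Phi(\alpha)}.
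\]
By the strong Markov property, the first visit and the successive gaps are asymptotically independent, with the stated laws.

If $c=0$, a visit occurs before $\zeta$ with probability tending to $\Phi(\alpha)$, by \eqref{eq:nonpolar}. On that event, apply Lemma \ref{lem:geom} with $\delta=0$ from the time of the first visit. Finally use $(h_n+G_\alpha(r_n))/p_n\to1/(\alpha\Phi(\alpha))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
(1) Apply Proposition \ref{prop:abs} with $\eps_n=1$. The integer $m_n$ is constant, so R1 holds. By Lemma \ref{lem:ui}(1), $\sup_{x\in K}P_{kh}(x,D_n)\to0$ for each $k\ge1$, so R2 holds with $R=0$. The law $\nu$ is admissible, because $\nu(D_n)\to0$ and $\nu P_{kh}\ll\mu$ for $k\ge1$.

(2) We may assume $p>0$. Put $\Delta_0=\sum_{j\ge1}|\mu_DP_{jh}-\mu|(D)$ and $\eta_K(t)=\sup_{x\in K}\|P_t(x,\cdot)-\mu\|$. The function $\eta_K$ is nonincreasing. By \eqref{eq:Q}, the $j$-th term of $\Delta_0$ is at most $2C_0|D|(jh)^{-d/2}$ if $jh<1$. If $jh\ge1$, write $\mu_DP_{jh}-\mu=(\mu_DP_{jh-1}-\mu)P_1$; the term is then at most $C_0|D|\eta_K(jh-1)$. Summing gives $\Delta_0\le C|D|\varrho_d(h\wedge1)=\Delta$.

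Let $Y_k=1_D(X_{kh})$ and $F:\{0,1\}^n\to[0,1]$. Telescope:
\[
F(Y_1,\dots,Y_n)-F(0)=\sum_{j=1}^n\big[F(0,\dots,0,Y_j,\dots,Y_n)-F(0,\dots,0,Y_{j+1},\dots,Y_n)\big].
\]
The $j$-th term has modulus at most $Y_j$, and it depends only on the path from time $jh$ on. By the Markov property,
\begin{equation}\label{eq:tv}
|\bE_{\mu_D}F(Y_1,\dots,Y_n)-\bE_\mu F(Y_1,\dots,Y_n)|\le\Delta.
\end{equation}
Let $q_n=\bP_\mu(Y_0=\dots=Y_{n-1}=0)$. By stationarity, $q_{n+1}=q_n-p\,\bP_{\mu_D}(Y_1=\dots=Y_n=0)$. So $|q_{n+1}-(1-p)q_n|\le p\Delta$, and summing a geometric series gives $|q_n-(1-p)^n|\le\Delta$.

Finally, replace $Y_0$ by an independent Bernoulli$(p)$ variable. For $F$ with values in $[0,1]$, this changes $\bE_\mu F(Y_0,Y_1,\dots,Y_{n-1})$ by
\[
p\,\big|(\bE_{\mu_D}-\bE_\mu)[F(1,Y_1,\dots,Y_{n-1})-F(0,Y_1,\dots,Y_{n-1})]\big|,
\]
which is at most $2p\Delta$ by \eqref{eq:tv}. Induction on $n$ and stationarity conclude the proof.
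\end{proof}

\appendix

\section{The critical time scale}\label{app:A}

We prove Proposition \ref{prop:scale}. The case $d\ge3$ is in Lemma \ref{lem:trans}. For $d=1$ the path crosses $x_0$ with positive probability, so $x_0$ is not polar. The measure $\mu$ is the normalized speed measure, whose density $Ca(x)^{-1}\exp(\int_0^x2b/a)$ is continuous and positive. Hence $w(r)\asymp\mu(B_r)\asymp r$ by \eqref{eq:Phi}.

Let $d=2$ and assume \eqref{eq:dini}. Put $z=\sigma_0^{-1}(x-x_0)$, so that $\cA_0$ is half the Laplacian in $z$. Let $\Psi$ be smooth on $\bR^2$ and equal to $\log|z|$ for $|z|\ge1$. Its Laplacian $\varphi$ has compact support and integral $2\pi$. By Lemma \ref{lem:flat},
\begin{equation}\label{eq:I}
I(r):=r^{-2}\int\varphi(z/r)\,\gamma(dx)\sim2\sqrt{\det a_0}\;\frac{w(r)}{r^2}.
\end{equation}
The function $\phi(z)=\Psi(z)-\Psi(2z)+\log2$ vanishes for $|z|\ge1$. It satisfies $\phi(0)=\log2$, and its Laplacian is $\varphi(z)-4\varphi(2z)$. Apply \eqref{eq:dynkin} to $\phi(z/r)$, whose support lies in $B_{Cr}$. We get
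\[
\tfrac12\big(I(r/2)-I(r)\big)=\log2+O\big(\omega(r)\,r^{-2}\gamma(B_{Cr})\big),\qquad\omega(r):=r+\sup_{B_{Cr}}\|a-a_0\|.
\]
By Lemma \ref{lem:flat} and \eqref{eq:I}, $r^{-2}\gamma(B_{Cr})=O(I(r))$. So $I_k=I(2^{-k})$ satisfies
\[
I_{k+1}=(1+O(\omega_k))I_k+2\log2,\qquad\omega_k=\omega(2^{-k}),
\]
and $\sum_k\omega_k<\infty$ by \eqref{eq:dini}. This first gives $I_k=O(k)$, and then
\[
I_k=2k\log2+O\Big(1+\sum_{j\le k}j\omega_j\Big)=2k\log2+o(k).
\]
By Lemma \ref{lem:flat} and monotonicity, $w(ur)/w(r)\to u^2$ uniformly in $u\in[\frac12,1]$. With \eqref{eq:I} we conclude that $w(r)\sim r^2\log(1/r)/\sqrt{\det a_0}$.

With $\mu$ in place of $\gamma$, the same recursion holds without the term $2\log2$. Hence $\mu(B_r)=O(r^2)=o(w(r))$, and $x_0$ is polar by \eqref{eq:Phi}. \qed

\section{A non-polar point in the plane}\label{app:B}

The following example is of the type introduced by Gilbarg and Serrin \cite{GS}. Let $\chi:[0,\infty)\to[0,\frac12]$ be continuous, with $\chi(\rho)=2/\log(1/\rho)$ for small $\rho>0$. On $\bR^2$ take $x_0=0$, $b(x)=-x$ and $\sigma=a^{1/2}$, where
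\[
a(x)=I-\chi(|x|)\Big(I-\frac{xx^T}{|x|^2}\Big),\qquad a(0)=I.
\]
Assumption \textbf{E} holds, and \textbf{I} follows from $\cA|x|^2\le2-2|x|^2$. On functions of $\rho=|x|$ the generator is
\[
\frac12\partial_\rho^2+\Big(\frac{1-\chi(\rho)}{2\rho}-\rho\Big)\partial_\rho.
\]
Near $0$ its scale density is comparable to $\rho^{-1}(\log(1/\rho))^{-2}$, which is integrable. So the probability of reaching $B_r$ before leaving $B_1$ stays bounded below as $r\to0$, and the origin is not polar. Thus both Theorem \ref{thm:evl} and Theorem \ref{thm:nonpolar} are needed in the plane, and \eqref{eq:dini} cannot be dropped from Proposition \ref{prop:scale}.

\end{document}
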